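\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\SOL}{\mathscr{S}}
\newcommand{\MID}{\mathsf{M}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\wid}{width}

\title{Untangled flows without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

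\begin{abstract}
Every differential equation or inclusion with linear growth has a forward
untangled flow, defined at all points from which a solution starts. No
continuity, convexity, or measurability is needed. If the right-hand side is
Borel, then the flow can be chosen measurable for any prescribed finite measure,
though in general not Borel. For Filippov solutions it can be chosen of the
first Baire class.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Mass that is carried by a velocity field $\bb$ through a closed set
$\Omega\subset\R^d$ can be followed particle by particle, by solving
\begin{equation}
  \dot\gamma(t)=\bb\big(t,\gamma(t)\big)\quad\text{for a.e.\ $t\in[s,T]$,}
  \qquad \gamma(s)=x,
\label{E:ODE}
\end{equation}
or as a whole, by solving the continuity equation
\begin{equation}
  \partial_t\varrho+\nabla\cdot(\varrho\bb)=0.
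\label{E:CE}
\end{equation}
The link between the two is a flow map, which assigns to each $(s,x)$ one
solution $t\mapsto\X(t,s,x)$ of \eqref{E:ODE} in such a way that
\begin{equation}
  \X(t,r,x)=\X\big(t,s,\X(s,r,x)\big)\quad\text{for $r\le s\le t$.}
\label{E:SG}
\end{equation}
This semigroup property is automatic if solutions are unique. Otherwise it is a
compatibility condition between uncountably many choices. It forces the chosen
curves to be \emph{forward untangled}: two of them that meet never separate.

One way to obtain a flow is to assume regularity. For Sobolev and BV fields with
control on the compression there is an essentially unique regular Lagrangian
flow \cite{DL,Am,BB}; its relation to untangledness is clarified in \cite{ABRV}.
For rougher fields a measure-preserving choice of curves need not exist, even if
$\bb$ is continuous and divergence-free \cite{Pap}. One may then look for a
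Markovian measure on curves in place of a flow, as in \cite{Pi}.

Another way is selection. Adapting the Markov selection of Krylov \cite{Kr},
Cardona and Kapitanski \cite{CK1,CK2} constructed measurable flows when the set
of solutions from each point is \emph{compact} and depends measurably on the
point. Compactness can fail as soon as $\bb$ is discontinuous. Karimghasemi,
M\"uller, and Westdickenberg \cite{KMW} restore it by passing from \eqref{E:ODE}
to the inclusion
\begin{equation}
  \dot\gamma(t)\in F\big(t,\gamma(t)\big)\quad\text{for a.e.\ $t$,}
\label{E:DI}
\end{equation}
where $F$ is the upper semicontinuous convex envelope of $\bb$ in the sense of
Filippov. Their main result \cite[Theorem~3.12]{KMW} provides a flow of Filippov
solutions, Borel in $x$, for locally bounded fields with linear growth that
satisfy a tangency condition at $\partial\Omega$. The price is a change of
equation: the selected curves need not solve \eqref{E:ODE}, and the transported
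mass need not solve \eqref{E:CE}; see Remark~\ref{R:FIL}.

\medskip

In this paper we show that compactness is not needed, so that the equation can
be left as it is. The results fall into two groups.
\begin{itemize}
\item In Section~\ref{S:SP} we prove that an \emph{arbitrary} inclusion
\eqref{E:DI} with linear growth, and in particular \eqref{E:ODE} itself, has a
flow on the set of \emph{all} points from which a solution starts
(Theorem~\ref{T:MAIN}). If $F$ has a Borel graph, then this flow can be chosen
Borel outside a null set of any given finite measure. An example shows that the
null set cannot be avoided. In the setting of \cite{KMW} we obtain a flow that
is of the first Baire class, jointly in $(t,s,x)$.

\item In Section~\ref{S:TE} we conclude that any Borel field for which
\eqref{E:CE} has a nonnegative solution $\varrho$ has a forward untangled Borel
flow of true integral curves, defined $\varrho(s,\cdot)$-a.e.\ for every
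starting time $s$. We also show that our flows produce distributional solutions
of transport equations with the given field.
\end{itemize}

We know of two closely related results on \eqref{E:ODE} without uniqueness. For
bounded Borel fields, Gusev \cite{G} obtains from a nonnegative solution of
\eqref{E:CE} a measurable choice of integral curves from almost every point at
time $0$, with no semigroup property. Bressan, Mazzola, and Nguyen \cite{BMN}
describe all semigroups of a scalar autonomous equation, under assumptions that
make the solution sets compact. For measurable flows of Borel fields under a
uniqueness assumption, see \cite{Be,AFS}.

Several of our tools have precedents. Lemma~\ref{L:SEL} is the successive
maximization of \cite{Kr,CK2,KMW}, carried out with indicator functions of
closed sets; without \eqref{E:SG}, selectors of the first class go back to Jayne
and Rogers \cite{JR}. Inner regularity is used as a source of compact sets of
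curves in \cite{G}. Switching between finitely many velocities in an order of
priority is the idea behind patchy vector fields \cite{AB}. Finally, our
approach was guided by the existence theory for stationary optimal strategies in
discrete time \cite{Orn,Ork}, where one extends a strategy from the states
already treated, or settles for almost all states. The new steps are
Proposition~\ref{P:TASK}, Lemma~\ref{L:THIN}, and Proposition~\ref{P:ENT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}

Throughout, $I:=[0,T]$, the set $\Omega\subset\R^d$ is closed, and $F$ assigns
to each point $z=(t,x)$ of $I\times\Omega$ a subset of $\R^d$, which may be
empty. We write $\graph F:=\{(t,x,v)\colon v\in F(t,x)\}$. Equation
\eqref{E:ODE} is the case $F=\{\bb\}$.

\subsection{Paths and Flows}

A \emph{solution} on $[s,t]\subset I$ is an absolutely continuous curve in
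$\Omega$ that satisfies \eqref{E:DI}. We write $(s,x)\to(t,y)$ if some solution
on $[s,t]$ joins $x$ to $y$. This relation is transitive. We say that $F$ has
\emph{linear growth} if
\begin{equation}
  |v|\le c(t)(1+|x|)\quad\text{on $\graph F$, for some $c\in L^1(I)$.}
\label{E:GROWTH}
\end{equation}

\begin{lemma}\label{L:BASIC}
\textup{(1)} Under \eqref{E:GROWTH}, solutions that start in a bounded set are
uniformly bounded and equicontinuous. Their uniform limits are absolutely
continuous.

\textup{(2)} Let $\gamma$ be an absolutely continuous curve in $\Omega$. Suppose
there are countably many solutions $\gamma_k$, defined on subintervals, such
that for a.e.\ $t$ we have $\gamma(t)=\gamma_k(t)$ for some $k$. Then $\gamma$
is a solution.
\end{lemma}

\begin{proof}
Gronwall's lemma gives a common bound $|\dot\gamma|\le Cc$, which proves (1).
For (2), note that $\dot\gamma=\dot\gamma_k$ a.e.\ on $\{\gamma=\gamma_k\}$.
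\end{proof}

A \emph{path} is a pair consisting of a starting time $s\in I$ and a continuous
curve $\gamma\colon I\to\Omega$ that is constant on $[0,s]$. We denote it by
$\gamma$ alone and define its initial point and its graph by
\[
  e(\gamma):=\big(s,\gamma(s)\big),\qquad
  \graph\gamma:=\big\{\big(t,\gamma(t)\big)\colon s\le t\le T\big\}.
\]
The paths form a closed subset $\CC$ of $I\times C(I;\R^d)$, and the absolutely
continuous ones a closed subset $\WW$ of $I\times W^{1,1}(I;\R^d)$. Let
$\SOL\subset\WW$ be the set of paths that are solutions on $[s,T]$. A
\emph{solution from $z$} is a $\gamma\in\SOL$ with $e(\gamma)=z$, and
\[
  D:=e(\SOL)
\]
is the set of points from which a solution starts.

For $t\ge s$ the \emph{tail} $\theta_t\gamma$ is the path that starts at time
$t$ and equals $\gamma$ on $[t,T]$. If $e(\gamma')=(t,\gamma(t))$, then the
\emph{splice} $\gamma\bowtie\gamma'$ starts at time $s$, follows $\gamma$ up to
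time $t$, and follows $\gamma'$ afterwards. Both operations preserve $\SOL$.
They have closed domains and are jointly continuous in their arguments, in $\CC$
as well as in $\WW$.

\begin{definition}\label{D:FLOW}
A \emph{flow on} $G\subset D$ is a family $(\X_z)_{z\in G}$, where $\X_z$ is a
solution from $z$, such that for all $z\in G$
\[
  z'=(t,y)\in\graph\X_z\quad\Longrightarrow\quad
  z'\in G\ \text{ and }\ \X_{z'}=\theta_t\X_z.
\]
It is called Borel or continuous if $z\mapsto\X_z\in\CC$ is. We write
$\X(t,s,x):=\X_{(s,x)}(t)$, so that the condition above is \eqref{E:SG}.
\end{definition}

\subsection{Measurability}

All measures are nonnegative. For $\gamma\in\WW$ and a Borel function
$w\colon I\times\R^d\times\R^d\to[0,\infty]$ we define the \emph{action}
\[
  A_w(\gamma):=\int_s^T w\big(\hat\gamma(t)\big)\,dt,
  \qquad \hat\gamma(t):=\big(t,\gamma(t),\dot\gamma(t)\big).
\]
If $w$ is lower semicontinuous (l.s.c.), then $A_w$ is l.s.c.\ on $\WW$ by
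Fatou's lemma. In general $A_w$ is Borel, by a monotone class argument. In
particular, $\SOL$ is Borel if $\graph F$ is. The topologies of $\CC$ and $\WW$
induce the same Borel sets on $\WW$; see \cite[15.1]{Ke}. For
$E\subset I\times\R^d\times\R^d$ we put
\begin{gather*}
  g_E(t,x,v):=(1+|v|)\big(1-\ONE_E(t,x,v)\big),\\
  \wid E:=\sup\big\{|v-v'|\colon (t,x,v),(t,x,v')\in E\big\},
  \qquad\wid\varnothing:=0.
\end{gather*}

\begin{lemma}\label{L:JVN}
Let $\mathscr B\subset\WW$ be Borel. Then $e(\mathscr B)$ is universally
measurable, and there is a universally measurable map
$z\mapsto\gamma_z\in\mathscr B$ on $e(\mathscr B)$ with $e(\gamma_z)=z$.
\end{lemma}

\begin{proof}
This is the Jankov--von Neumann theorem; see \cite[18.1 and 21.10]{Ke}.
\end{proof}

We combine it with Lusin's theorem \cite[17.12]{Ke}: a map between Polish spaces
that is measurable for a finite Borel measure is continuous on compact sets
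whose complements have arbitrarily small measure.

\begin{lemma}\label{L:INNER}
Let $\eta$ be a finite Borel measure on $\WW$, let
$E_0\subset I\times\R^d\times\R^d$ be Borel, and $\delta>0$. There is a compact
$E\subset E_0$ with $\eta(\{A_{g_E}>A_{g_{E_0}}+\delta\})\le\delta$.
\end{lemma}

\begin{proof}
The finite measure $B\mapsto\int A_{\ONE_B}\,d\eta$ is inner regular, so $E_0$
is exhausted up to a null set by increasing compact sets $E_k\subset E_0$. By
dominated convergence, $A_{g_{E_k}}(\gamma)\to A_{g_{E_0}}(\gamma)$ for
$\eta$-a.e.\ $\gamma$.
\end{proof}

A map from a separable metric space to $\R^d$ is of the \emph{first Baire class}
if it is a pointwise limit of continuous maps into $\R^d$. Equivalently,
preimages of open sets are $F_\sigma$. This class is closed under uniform
limits; see \cite[24.4 and 24.10]{Ke}.

\subsection{Gluing}

A curve may meet a set without meeting it for a first time. The next property
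allows us to redirect such a curve all the same.

\begin{definition}\label{D:ENT}
A flow $\X$ on $G$ has the \emph{entrance property} if the following holds for
every $z=(s,x)\notin G$. If some solution from $z$ meets $G$ at times
arbitrarily close to $s$, then there is a solution $\pi_z$ from $z$ with
\[
  \big(t,\pi_z(t)\big)\in G\quad\text{and}\quad
  \theta_t\pi_z=\X_{(t,\pi_z(t))}\quad\text{for all $t\in(s,T]$.}
\]
\end{definition}

The condition is void if $G$ is closed.

\begin{lemma}\label{L:GLUE}
Let $\X$ be a flow on $G$ with the entrance property, and $\Y$ a flow on $G'$.
Then $\X$ extends to a flow on $G\cup G'$. If $G$ is compact and both flows are
Borel, then the extension is Borel. In this case, the curve from $z\in G'$
follows $\Y_z$ until it first meets $G$.
\end{lemma}

\begin{proof}
Fix $\pi_z$ for each point $z$ as in Definition~\ref{D:ENT}, and let
$\pi_z:=\X_z$ for $z\in G$. Consider $z\in G'\setminus G$. If $\Y_z$ does not
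meet $G$, put $\X_z:=\Y_z$ and $\tau:=\infty$. Otherwise let $\tau$ be the
infimum of the times at which it does, and put
\[
  \X_z:=\Y_z\bowtie\pi_{(\tau,\Y_z(\tau))}.
\]
Let $z'=(t,y)\in\graph\X_z$. If $z'\in G$, then $t\ge\tau$, and
$\theta_t\X_z=\X_{z'}$ by the choice of $\pi$. If $z'\notin G$, then $t\le\tau$,
so that $z'\in G'$ and $\Y_{z'}=\theta_t\Y_z$. Hence $z'$ has the same time
$\tau$ and the same continuation as $z$, and again $\theta_t\X_z=\X_{z'}$. If $G$
is compact, then the infimum is attained and is a l.s.c.\ function of the path
$\Y_z$. This gives the remaining claims.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semi-Processes}\label{S:SP}

No flow can be defined outside of $D$. Our main theorem says that, under linear
growth, there is no other obstruction.

\begin{theorem}\label{T:MAIN}
Let $F$ be any set-valued map on $I\times\Omega$ that satisfies
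\eqref{E:GROWTH}.
\begin{enumerate}
\item There exists a flow $\X$ on $D$.
\item Suppose that $\graph F$ is Borel, and let $\mu$ be a finite Borel measure
on $I\times\Omega$. Then the flow on $D$ can be chosen so that it restricts to a
Borel flow on a $\sigma$-compact set $G\subset D$ with $\mu(D\setminus G)=0$.
\item Suppose that $F$ has closed convex values and that $F(t,\cdot)$ is upper
semicontinuous for a.e.\ $t$. Then $D$ is closed, and the flow can be chosen so
that $\X\colon I\times D\to\R^d$ is of the first Baire class.
\end{enumerate}
\end{theorem}

If a null set of initial points may be discarded, then the growth condition can
be dropped as well.

\begin{theorem}\label{T:AE}
Suppose only that $\graph F$ is Borel.
\begin{enumerate}
\item For every finite Borel measure $\mu$ on $I\times\Omega$ there is a Borel
flow on a $\sigma$-compact set $G\subset D$ with $\mu(D\setminus G)=0$.
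\item If $F=\{\bb\}$ and $\eta$ is a finite Borel measure on $\SOL$, then there
is a Borel flow on a $\sigma$-compact set that contains the graph of
$\eta$-a.e.\ solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the assumptions of \cite[Theorem~3.12]{KMW}, the Filippov envelope of
$\bb$ satisfies the hypotheses of Theorem~\ref{T:MAIN}(3), and
$D=I\times\Omega$; see \cite[Theorem~3.4 and Proposition~3.8]{KMW}. Part (3)
therefore contains that theorem, with the first Baire class in $(t,s,x)$ in
place of Borel measurability in $x$. Continuity is out of reach, as
$\dot\gamma=\operatorname{sign}(\gamma)|\gamma|^{1/2}$ shows.
\end{remark}

\begin{remark}
In Theorem~\ref{T:MAIN}(2) one cannot ask for a Borel flow on $D$, even if
$F=\{\bb\}$ with $\bb$ bounded and $D=I\times\R^3$. Let $T=1$. There is a Borel
set $B\subset\R\times[2,3]$ that projects onto $\R$ and contains the graph of no
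Borel function on $\R$; see \cite[18.17]{Ke}. Write $x=(p,u)\in\R\times\R^2$ and
$\omega(\varphi):=(\cos\varphi,\sin\varphi)$, and let $\arg u\in[0,2\pi)$. Define
\[
  \bb(t,p,u):=\begin{cases}
    (0,\omega(t)) & \text{if $u=0$,}\\
    (0,u/|u|) & \text{if $u\ne0$, $\arg u>0$, and $t=|u|+\arg u$,}\\
    (0,u/|u|) & \text{if $u\ne0$, $(p,\arg u)\in B$, and $t=|u|$,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
Constant curves with $u\neq0$ are solutions. From $(s,p,0)$ we have the solution
$u(t)=(t-s)\omega(s)$ if $s>0$, and $u(t)=t\omega(\varphi)$ with
$(p,\varphi)\in B$ if $s=0$. Thus $D=I\times\R^3$. Now take any solution from
$(0,p,0)$. Its component $u$ vanishes on no interval and can only move radially
outwards. Hence $u(t)\ne0$ for $t>0$, with constant argument $\varphi$. It must
move at arbitrarily small times, where the second case does not apply, so
$(p,\varphi)\in B$. Consequently $p\mapsto\X(1,0,(p,0))$ is not Borel, whichever
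solutions are selected.
\end{remark}

\begin{remark}
Parts (1) and (2) of Theorem~\ref{T:MAIN} use the axiom of choice. The flow in
(2) depends on $\mu$, which may be $\sigma$-finite since only its null sets
matter. We do not know whether one flow can be measurable for all $\mu$ at once.
\end{remark}

\subsection{Selection of Flow Map}

Here we assume only \eqref{E:GROWTH}. We choose a curve by fixing first its
endpoint and then its values at the midpoints of ever smaller intervals, each
time according to a well-order. Such a rule is compatible with taking tails, but
the resulting curve need not be a solution. The point is to build the
well-orders so that it is.

The \emph{dyadic intervals} are the closed intervals obtained from $I$ by
repeated bisection. We write them as $J=[l,r]$, with midpoint $m$. A \emph{task}
is a triple $(J,x,y)$ with $J$ dyadic and $(l,x)\to(r,y)$. Enumerate all tasks
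by ordinals as $(J_\alpha,x_\alpha,y_\alpha)$. For each of them we will choose a
solution $\gamma_\alpha$ on $J_\alpha$ that joins $x_\alpha$ to $y_\alpha$.

Let $J$ be dyadic, $y\in\Omega$, and $z=(s,x)$ with $s<m$. An index $\beta$ is
\emph{available} for $(z,J,y)$ if
\[
  [m,r]\subset J_\beta,\qquad \gamma_\beta(r)=y,\qquad
  z\to\big(m,\gamma_\beta(m)\big).
\]
If such indices exist, we take the least one and set
$\MID(z,J,y):=\gamma_\beta(m)$.

\begin{proposition}\label{P:TASK}
The solutions $\gamma_\alpha$ can be chosen so that
\begin{equation}
  \gamma_\alpha(m)=\MID\big((l,\gamma_\alpha(l)),J,\gamma_\alpha(r)\big)
  \quad\text{for all dyadic $J\subset J_\alpha$.}
\label{E:TASK}
\end{equation}
\end{proposition}

\begin{proof}
The index $\alpha$ is itself available in \eqref{E:TASK}, so this condition
involves only indices $\beta\le\alpha$. We may therefore use transfinite
recursion and assume that solutions $\gamma_\beta$ satisfying \eqref{E:TASK}
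have been chosen for all $\beta<\alpha$.

\medskip\textbf{Step 1.}
Let $\gamma^0$ be any solution on $J_\alpha$ joining $x_\alpha$ to $y_\alpha$,
and let $\mathcal J_k$ consist of the $2^k$ intervals obtained by bisecting
$J_\alpha$ $k$ times. Given $\gamma^k$, we call $J\in\mathcal J_k$ \emph{active}
if some $\beta<\alpha$ is available for $((l,\gamma^k(l)),J,\gamma^k(r))$. Let
$\beta_J$ be the least such index. On an active interval we define
$\gamma^{k+1}$ to be any solution joining $\gamma^k(l)$ to $\gamma_{\beta_J}(m)$
on $[l,m]$, followed by $\gamma_{\beta_J}$ on $[m,r]$. On the other intervals of
$\mathcal J_k$ we keep $\gamma^{k+1}:=\gamma^k$.

Each $\gamma^k$ is a solution, and its values at the endpoints of the intervals
of $\mathcal J_k$ are never changed again. By Lemma~\ref{L:BASIC}(1), the
$\gamma^k$ converge uniformly to an absolutely continuous curve $\gamma_\alpha$
in $\Omega$.

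\medskip\textbf{Step 2.}
Let $J$ be active and $\beta:=\beta_J$. We claim that
$\gamma_\alpha=\gamma_\beta$ on the right half $[m,r]$. The curves agree at $m$
and $r$. Suppose they agree at the endpoints of a dyadic interval
$J'=[l',r']\subset[m,r]$ with midpoint $m'$. Then $\beta$ is available for
$((l',\gamma_\alpha(l')),J',\gamma_\alpha(r'))$, so $J'$ is active, and
\[
  \gamma_\alpha(m')=\gamma_{\beta_{J'}}(m')=\gamma_\beta(m')
\]
by \eqref{E:TASK} for $\gamma_\beta$. The claim follows by induction and
continuity.

\medskip\textbf{Step 3.}
Let $\mathcal A_1$ be the family of maximal active intervals. Let
$\mathcal A_{j+1}$ be the family of maximal ones among the active intervals that
lie in the left half of a member of $\mathcal A_j$. The total length of
$\mathcal A_j$ is at most $2^{1-j}T$. Thus almost every $t\in J_\alpha$ is not a
dyadic point and is covered by $\mathcal A_j$ for only finitely many $j$.

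For such a $t$ there are two possibilities. Either $t$ lies in the right half of
an active interval $J$, and then $\gamma_\alpha(t)=\gamma_{\beta_J}(t)$ by
Step~2. Or $t$ lies in only finitely many active intervals, and then
$\gamma_\alpha(t)=\gamma^k(t)$ for large $k$. There are only countably many
curves $\gamma_{\beta_J}$ and $\gamma^k$, so $\gamma_\alpha$ is a solution by
Lemma~\ref{L:BASIC}(2).

On active intervals \eqref{E:TASK} holds by construction. On the others it holds
because the least available index is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}(1)]
Fix a well-order of $\Omega$. For $z\in D$ let $y(z)$ be the least $y$ with
$z\to(T,y)$. Given $z=(s,x)\in D$ we look for a path $\xi$ with $e(\xi)=z$ and
\begin{equation}
\begin{gathered}
  \xi(T)=y(z),\\
  \xi(m)=\MID\big(z_J,J,\xi(r)\big)\quad\text{for all dyadic $J$ with $m>s$,}
\end{gathered}
\label{E:RULE}
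\end{equation}
where $z_J$ is the point of $\graph\xi$ at time $\max(l,s)$. These conditions
determine $\xi$ at all dyadic points, one generation after the other, so there
is at most one such path. We may assume $s<T$.

\medskip\textbf{Step 1.}
Let $\xi^0$ be a solution from $z$ that ends at $y(z)$. Given a solution $\xi^k$
from $z$, consider a dyadic interval $J$ of length $2^{-k}T$ with $m>s$, and
form $z_J$ with $\xi^k$. The index of the task $([m,r],\xi^k(m),\xi^k(r))$ is
available for $(z_J,J,\xi^k(r))$. Hence $\MID(z_J,J,\xi^k(r))$ is defined, and
we can replace $\xi^k$ on $[\max(l,s),r]$ by a solution with the same endpoints
that takes this value at $m$. Doing so for all such $J$ gives $\xi^{k+1}$. As
before, the $\xi^k$ converge to an absolutely continuous path $\xi$, and it
satisfies \eqref{E:RULE}.

For a dyadic $J\subset[s,T]$, the triple $(J,\xi(l),\xi(r))$ is a task, say with
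index $\alpha$. Comparing \eqref{E:RULE} with \eqref{E:TASK} we find that
$\xi=\gamma_\alpha$ on $J$. These intervals cover $(s,T]$, so $\xi$ is a
solution. We put $\X_z:=\xi$.

\medskip\textbf{Step 2.}
Let $z'=(t,\xi(t))$ with $s<t<T$. It remains to check that $\theta_t\xi$
satisfies \eqref{E:RULE} for $z'$. Whatever can be reached from $z'$ can be
reached from $z$, and $z'\to(T,y(z))$. Therefore $y(z')=y(z)$. Now let $J$ be
dyadic with $m>t$. If $l\ge t$, then the conditions for $z$ and $z'$ are the
same. If $l<t$, then
\[
  z_J\to z'\to\big(m,\xi(m)\big).
\]
By the first relation, every index that is available for $(z',J,\xi(r))$ is
available for $(z_J,J,\xi(r))$. By the second, the least index available for
$(z_J,J,\xi(r))$ is available for $(z',J,\xi(r))$. So
$\MID(z',J,\xi(r))=\xi(m)$, as required.
\end{proof}

\subsection{Selection by Minimization}

Measurable flows will come from actions with compact sublevel sets.

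\begin{lemma}\label{L:SEL}
Let $w\ge0$ be Borel, and suppose that for every $N$ the set
\begin{equation}
  \big\{\gamma\in\SOL\colon A_w(\gamma)\le N,\ |\gamma(0)|\le N\big\}
  \quad\text{is compact in $\CC$.}
\label{E:COERC}
\end{equation}
Then $G:=e(\{\gamma\in\SOL\colon A_w(\gamma)<\infty\})$ is $\sigma$-compact and
carries a Borel flow. If $w=0$, then $G=D$ is closed and
$\X\colon I\times D\to\R^d$ is of the first Baire class.
\end{lemma}

\begin{proof}
Let $(q_j,C_j)_{j\in\N}$ enumerate all pairs of a dyadic point of $I$ and a
closed ball with rational center and radius. The \emph{code} of a path is the
sequence $\chi_j(\gamma):=\ONE_{C_j}(\gamma(q_j))$. It determines the curve. For
finite $P\subset\N$ let
\[
  V_P(z):=\inf\big\{A_w(\gamma)\colon\gamma\in\SOL,\ e(\gamma)=z,\
  \chi_j(\gamma)=1\text{ for all $j\in P$}\big\}.
\]
The constraints are closed. By \eqref{E:COERC}, the function $V_P$ is l.s.c.\
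and the infimum is attained when finite. In particular,
$G=\{V_\varnothing<\infty\}$ is $\sigma$-compact.

\medskip\textbf{Step 1.}
For $z\in G$ let $P_0(z):=\varnothing$. Let $P_k(z):=P_{k-1}(z)\cup\{k\}$ if
$V_{P_{k-1}(z)\cup\{k\}}(z)=V_\varnothing(z)$, and $P_k(z):=P_{k-1}(z)$
otherwise. The sets of minimizers for $V_{P_k(z)}(z)$ are nonempty, compact, and
decreasing in $k$. A path in their intersection has $\chi_k=1$ exactly when
$k\in P_k(z)$. The intersection thus consists of one path $\X_z$, namely the
minimizer for $V_\varnothing(z)$ with the lexicographically largest code.

\medskip\textbf{Step 2.}
Let $\gamma:=\X_z$ and $z'=(t,\gamma(t))\in\graph\gamma$. Then $z'\in G$; let
$\gamma':=\X_{z'}$. Since the action is additive, $\theta_t\gamma$ is a
minimizer from $z'$ and $\gamma\bowtie\gamma'$ is a minimizer from $z$. Suppose
that $\theta_t\gamma\ne\gamma'$, and let $j$ be the first place where their codes
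differ. Then $q_j>t$, and $j$ is also the first place where the codes of
$\gamma$ and $\gamma\bowtie\gamma'$ differ. Maximality gives both
$\chi_j(\gamma')=1$ and $\chi_j(\gamma)=1$, a contradiction. Hence $\X$ is a
flow.

\medskip\textbf{Step 3.}
The set $\{z\colon\X_z(q_k)\in C_k\}=\{z\colon k\in P_k(z)\}$ is a finite Boolean
combination of the Borel sets $G\cap\{V_P=V_\varnothing\}$. So the flow is Borel.

If $w=0$, then $G\cap\{V_P=V_\varnothing\}=\{V_P=0\}$ is closed, and finite
Boolean combinations of closed sets are $F_\sigma$. Every open subset of $\R^d$
is a countable union of closed rational balls. Hence $z\mapsto\X_z(q)$ is of the
first class for each dyadic $q$. The same is then true of the maps on
$I\times D$ that interpolate $\X$ affinely in $t$ between the dyadic points of
one generation. By \eqref{E:COERC} they converge to $\X$ uniformly on bounded
sets. Thus preimages of open sets under $\X$ are $F_\sigma$.
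\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}(3)]
We verify \eqref{E:COERC} for $w=0$ by the usual closure argument. By
\eqref{E:GROWTH}, a sequence of solutions with bounded initial points has a
subsequence with $\gamma_k\to\gamma$ in $\CC$ and
$\dot\gamma_k\rightharpoonup\dot\gamma$ weakly in $L^1$. By Mazur's lemma, for
a.e.\ $t$ the vector $\dot\gamma(t)$ lies in the closed convex hull of
$\{\dot\gamma_k(t)\colon k\ge n\}$ for every $n$. Since $F(t,\cdot)$ is upper
semicontinuous with closed convex values, $\dot\gamma(t)\in F(t,\gamma(t))$ for
a.e.\ $t$ after the starting time. Now Lemma~\ref{L:SEL} applies.
\end{proof}

\subsection{Borel Inclusions}

In this subsection $\graph F$ is Borel, and \eqref{E:GROWTH} is not assumed. We
construct an action that satisfies \eqref{E:COERC} and is finite on enough
solutions.

\begin{lemma}\label{L:COMP}
Let $E_n\subset\graph F$ be compact sets with $\wid E_n\to0$, and put
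\[
  w_k:=\sum_{n=1}^k n\,g_{E_n},\qquad w_\infty:=\sum_{n=1}^\infty n\,g_{E_n}.
\]
If $\gamma_k\in\SOL$ satisfy $A_{w_k}(\gamma_k)\le N$ and $|\gamma_k(0)|\le N$,
then a subsequence converges in $\WW$ to some $\gamma\in\SOL$ with
$A_{w_\infty}(\gamma)\le N$. In particular, $w_\infty$ satisfies
\eqref{E:COERC}.
\end{lemma}

\begin{proof}
Let $s_k$ be the starting times and
$S_{k,n}:=\{t\in[s_k,T]\colon\hat\gamma_k(t)\notin E_n\}$. Then
\[
  \int_{S_{k,n}}\big(1+|\dot\gamma_k|\big)\,dt\le N/n\quad\text{for $k\ge n$.}
\]
Outside of $S_{k,n}$ the speed is bounded by a constant that depends only on
$E_n$. Hence the $\dot\gamma_k$ are equi-integrable, and we may assume that
$\gamma_k\to\gamma$ in $\CC$.

Since $E_n$ is compact, there is $\delta_n>0$ such that
$|v-v'|\le\wid E_n+1/n$ whenever $(t,x,v),(t,x',v')\in E_n$ and
$|x-x'|\le\delta_n$. For large $k,k'$ it follows that
$|\dot\gamma_k-\dot\gamma_{k'}|\le\wid E_n+1/n$ outside a set of measure at most
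$2N/n+|s_k-s_{k'}|$. So the derivatives converge in measure, and in $L^1$ by
Vitali's theorem. Each $w_n$ is l.s.c., which gives $A_{w_n}(\gamma)\le N$ for
all $n$, and then $A_{w_\infty}(\gamma)\le N$. As $w_\infty=\infty$ outside of
$\graph F$, the limit is a solution.
\end{proof}

If $F$ is not single-valued, then a thin set $E_n$ nearly prescribes one
velocity at each point. This has to be done without forcing the solutions to
oscillate, which is the content of the next lemma. Let $\SOL'\subset\SOL$ be
$\sigma$-compact in $\WW$ and closed under tails and splices. Put
$D':=e(\SOL')$ and
\[
  U_w(z):=\inf\{A_w(\gamma)\colon\gamma\in\SOL',\ e(\gamma)=z\}
  \quad\text{for $z\in D'$.}
\]
If $w$ is l.s.c., then the same infimum over a compact part of $\SOL'$ is
l.s.c.\ in $z$, so $U_w$ is Borel.

\begin{lemma}\label{L:THIN}
Let $w$ be l.s.c.\ with $0\le w\le C(1+|v|)$, let $\mu$ be a finite Borel
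measure on $D'$, and $N\ge1$, $\eps>0$. There is a compact $E\subset\graph F$
with $\wid E\le\eps$ and
\[
  \mu\big(\{U_{w+Ng_E}>U_w+\eps\}\big)\le\eps.
\]
\end{lemma}

\begin{proof}
The argument has four steps.

\medskip\textbf{Step 1.}
Let $\tilde w:=w+N(1+|v|)\ONE_{\{|v|>R\}}$. Then $U_{\tilde w}$ decreases to
$U_w$ as $R\to\infty$. Fix $R$ such that $U:=U_{\tilde w}<U_w+\eps/3$ outside a
set of measure at most $\eps/3$. Cover $\{|v|\le R+1\}$ by closed balls
$B_1,\dots,B_M$ of diameter $\eps$, and define the bounded l.s.c.\ functions
\[
  h_j(v):=N(1+|v|)\,\ONE_{\{|v|<R+1\}\setminus B_j}(v).
\]
A \emph{labeled solution} from $z=(s,x)$ consists of a $\gamma\in\SOL'$ with
$e(\gamma)=z$, times $s=t_0\le\dots\le t_p=T$ with $p\ge1$, and labels
$j_1,\dots,j_p\in\{1,\dots,M\}$. Given $\kappa>0$, its \emph{cost} is the
nonnegative number
\[
  A_{\tilde w}(\gamma)-U(z)
  +\sum_{n=1}^p\int_{t_{n-1}}^{t_n}h_{j_n}(\dot\gamma)\,dt+\kappa(p-1).
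\]
Let $W(z,j)$ be the infimum of the costs with first label $j_1=j$. For fixed $p$
and labels, the cost plus $U(z)$ is l.s.c.\ in $(\gamma,t_1,\dots,t_p)$. Thus
$W(\cdot,j)$ is Borel, for the same reason as $U$. Moreover,
\begin{equation}
  \min_jW(z,j)\longrightarrow0\quad\text{as $\kappa\to0$, for all $z\in D'$.}
\label{E:WZERO}
\end{equation}
Indeed, take $\gamma$ nearly optimal for $U(z)$. There is a measurable function
$t\mapsto j(t)$ with $h_{j(t)}(\dot\gamma(t))=0$ a.e. Approximate it in measure
by a step function, and then let $\kappa\to0$.

\medskip\textbf{Step 2.}
Define the \emph{rank} of $z\in D'$ as the positive integer
\[
  k(z):=\min_j\big(M\lfloor W(z,j)/\kappa\rfloor+j\big)=:Mi(z)+j(z),
  \qquad 1\le j(z)\le M.
\]
It is Borel, and $i(z)=\min_j\lfloor W(z,j)/\kappa\rfloor$. For
$\gamma\in\SOL'$ with $e(\gamma)=z$ let
\[
  \Delta(\gamma):=A_{\tilde w}(\gamma)-U(z)
  +\int_s^Th_{j(t,\gamma(t))}\big(\dot\gamma(t)\big)\,dt.
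\]
Here the label depends on the position only. We claim that from every $z\in D'$
there starts a $\gamma\in\SOL'$ with
\begin{equation}
  \Delta(\gamma)\le\kappa\big(i(z)+2k(z)\big).
\label{E:DELTA}
\end{equation}

\medskip\textbf{Step 3.}
We prove \eqref{E:DELTA} by induction on the rank. Write $k,i,j$ for the values
at $z$. Choose a labeled solution $\gamma$ from $z$ with first label $j$ and
cost $K<(i+1)\kappa$. For $t\in[s,t_1]$ let $z_t:=(t,\gamma(t))$ and
\[
  a_t:=\int_s^t\big(\tilde w(\hat\gamma)+h_j(\dot\gamma)\big)\,dt'+U(z_t)-U(z).
\]
We have $a_t\ge0$ because $\SOL'$ is closed under splices. The tail of our
labeled solution at time $t$ has first label $j$ and cost $K-a_t$, so
\begin{equation}
  \kappa\,i(z_t)\le W(z_t,j)<(i+1)\kappa-a_t.
\label{E:DROP}
\end{equation}
In particular, $k(z_t)\le k$. Let $S:=\{t\in[s,t_1]\colon k(z_t)<k\}$. For
$t\in[s,t_1]\setminus S$ we have $j(z_t)=j$. If $p>1$, then $t_1\in S$: dropping
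the first label at time $t_1$ saves $\kappa$, so that $W(z_{t_1},j_2)<i\kappa$.

If $S$ is empty, as it must be when $k=1$, then $p=1$ and $\Delta(\gamma)=K$,
which gives \eqref{E:DELTA}. Otherwise choose $\tau\in S$ with
$(\tau-\inf S)\max_n\sup h_n\le\kappa$. Let $i':=i(z_\tau)$ and
$k':=k(z_\tau)\le k-1$, and let $\gamma'$ satisfy \eqref{E:DELTA} at $z_\tau$. By
\eqref{E:DROP} we have $a_\tau<(i+1-i')\kappa$. Therefore
\[
  \Delta(\gamma\bowtie\gamma')\le a_\tau+\kappa+\Delta(\gamma')
  \le\kappa(i+2+2k')\le\kappa(i+2k).
\]

\medskip\textbf{Step 4.}
The right-hand side of \eqref{E:DELTA} is at most $(2M+1)(\min_jW(z,j)+\kappa)$,
and $M$ does not depend on $\kappa$. By \eqref{E:WZERO} we can fix $\kappa$ such
that this bound is less than $\eps/3$ outside a set of measure at most $\eps/3$.
The Borel set
\[
  E_0:=\big\{(t,x,v)\in\graph F\colon(t,x)\in D',\ v\in B_{j(t,x)}\big\}
\]
has width at most $\eps$. On the part of $\graph F$ over $D'$ we have
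$w+Ng_{E_0}\le\tilde w+h_{j(t,x)}$. So for all $z$ outside a Borel set of
measure at most $2\eps/3$, there is a $\gamma_z\in\SOL'$ from $z$ with
\[
  A_{w+Ng_{E_0}}(\gamma_z)<U_w(z)+2\eps/3.
\]
This is a Borel condition on the path, so $z\mapsto\gamma_z$ can be chosen
measurable by Lemma~\ref{L:JVN}. Let $\eta$ be the image of $\mu$ under this
map. Lemma~\ref{L:INNER} with $\delta=\eps/(3N)$ now yields $E\subset E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AE}]
For (1), Lemma~\ref{L:JVN} and Lusin's theorem give a set of solutions,
$\sigma$-compact in $\WW$, whose initial points cover $\mu$-almost all of $D$.
Add all tails and splices, and repeat this countably often. The result $\SOL'$
is still $\sigma$-compact, by continuity of the two operations.

Starting from $w_0=0$, apply Lemma~\ref{L:THIN} successively with $w=w_{n-1}$,
$N=n$, and $\eps=2^{-n}$. We obtain sets $E_n$ and functions $w_n$ as in
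Lemma~\ref{L:COMP}, with
\[
  \mu\big(\{z\in D'\colon U_{w_n}(z)>U_{w_{n-1}}(z)+2^{-n}\}\big)\le2^{-n}.
\]
By the Borel--Cantelli lemma, $\sup_nU_{w_n}(z)<\infty$ for $\mu$-a.e.\
$z\in D'$. By Lemma~\ref{L:COMP}, a solution with $A_{w_\infty}<\infty$ starts
from each such $z$. Lemma~\ref{L:SEL} with $w=w_\infty$ gives the flow.

In (2), every subset of $\graph F$ has width zero, and $A_{g_{\graph F}}$
vanishes on $\SOL$. Lemma~\ref{L:INNER} gives compact $E_n\subset\graph F$ with
$\eta(\{nA_{g_{E_n}}>2^{-n}\})\le2^{-n}$. Then $A_{w_\infty}(\gamma)<\infty$ for
$\eta$-a.e.\ $\gamma$. All tails of such a $\gamma$ have finite action too, so
its graph lies in the set $G$ of Lemma~\ref{L:SEL}.
\end{proof}

\subsection{Extension of Flow Map}

We now have a flow that is defined everywhere and a flow that is measurable. To
glue them we must rebuild the second one so that it has the entrance property.

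\begin{proposition}\label{P:ENT}
Under the assumptions of Theorem~\ref{T:MAIN}(2), there is a Borel flow with the
entrance property on a $\sigma$-compact set $G\subset D$ with
$\mu(D\setminus G)=0$.
\end{proposition}

\begin{proof}
Let $(q_j)_{j\ge1}$ be dense in $I$. Starting from $G_0:=\varnothing$, we
construct increasing compact sets $G_n\subset D$ with $\mu(D\setminus G_n)<1/n$,
and continuous flows on $G_n$ that extend one another. All of them are denoted
by $\X$. In Steps 1 to 3 we fix $n\ge1$ and assume that $G_0,\dots,G_{n-1}$ are
given.

\medskip\textbf{Step 1.}
Call $\gamma\in\SOL$ \emph{$n$-admissible} if $\theta_t\gamma=\X_{(t,\gamma(t))}$
whenever $(t,\gamma(t))\in G_{n-1}\cap\graph\gamma$. Such solutions start from
every point of $D$, since we can redirect any solution when it first meets
$G_{n-1}$. They are closed under tails. They are closed under splices because an
$n$-admissible solution never leaves $G_{n-1}$ after meeting it. They form a
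Borel set: for each $\delta>0$, the paths that violate the condition by at least
$\delta$ in the sup-norm, at some $t$, form a closed set.

Let $\ell_n(z)$ be the least $k<n$ with $z\in G_k$, and $\ell_n(z):=n$ if there
is none. The \emph{score} of a path with starting time $s$ is the vector in
$\{0,\dots,n\}^n$ with $j$th entry
\[
  \ell_n\big(q_j,\gamma(q_j)\big)\quad\text{if $q_j\ge s$,}
  \qquad 0\quad\text{if $q_j<s$.}
\]
An $n$-admissible solution is \emph{$n$-optimal} if its score is
lexicographically least among the $n$-admissible solutions from the same point.
Tails of $n$-optimal solutions are $n$-optimal, since splicing in a better tail
would lower the score.

Apply Lemma~\ref{L:JVN} to the $n$-admissible solutions of each of the finitely
many scores, and use at each point the least score that occurs. This gives a
universally measurable choice of an $n$-optimal solution $\gamma_z$ from every
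$z\in D$. By Lusin's theorem, there is a compact $Z\subset D$ with
$\mu(D\setminus Z)<1/n$ on which both $\gamma_z$ and its score depend
continuously on $z$. The set
\[
  H:=\bigcup_{z\in Z}\graph\gamma_z
\]
is compact.

\medskip\textbf{Step 2.}
We claim that every $n$-admissible solution $\zeta$ with $\graph\zeta\subset H$
is $n$-optimal. Let $s$ be its starting time, and fix $j\le n$ with $q_j\ge s$.
For $1\le k\le n$ let $H_k$ be the union of the sets
$\graph\gamma_z\cap\{t\le q_j\}$ over those $z\in Z$ for which the score of
$\gamma_z$ has $j$th entry $k$. These sets are compact and cover
$H\cap\{t\le q_j\}$. Since tails are $n$-optimal, the least score from any point
of $H_k$ has $j$th entry $k$. In particular, the $H_k$ are pairwise disjoint.

The graph of $\zeta$ over $[s,q_j]$ is connected, so it lies in a single $H_k$.
Its last point shows that $\ell_n(q_j,\zeta(q_j))=k$. Its first point shows that
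the least score from $e(\zeta)$ has $j$th entry $k$. This proves the claim.

\medskip\textbf{Step 3.}
Apply Theorem~\ref{T:AE}(1) to the map that equals $F$ on $H$ and is empty
elsewhere. It has solutions from all points of $Z$. As $H$ is closed, its
solutions from points of $H$ stay in $H$. We obtain a Borel flow on a
$\sigma$-compact set $G'\subset H$ with $\mu(Z\setminus G')=0$. With this flow,
Lemma~\ref{L:GLUE} extends $\X$ to a Borel flow on $G_{n-1}\cup G'$.

For $z\in G'$ the solution $\X_z$ is $n$-admissible. It stays in $H$ until it
meets $G_{n-1}$. The meeting point, if there is one, lies on some $\gamma_{z'}$
with $z'\in Z$, and from there on $\X_z$ coincides with $\gamma_{z'}$ since both
are $n$-admissible. Thus $\graph\X_z\subset H$, and $\X_z$ is $n$-optimal by
Step~2.

Choose a compact $Z'\subset Z\cap G'$ with $\mu(D\setminus Z')<1/n$ on which
$z\mapsto\X_z$ is continuous, and restrict $\X$ to the compact set
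\[
  G_n:=G_{n-1}\cup\bigcup_{z\in Z'}\graph\X_z.
\]
This restriction is a flow. It is continuous because $Z'$ is compact and
$\theta_t\X_z$ depends continuously on $(t,z)$. Passing to tails, we see that
\begin{equation}
  \text{$\X_z$ is $n$-optimal for all $z\in G_n\setminus G_{n-1}$.}
\label{E:OPT}
\end{equation}

\medskip\textbf{Step 4.}
We now have a Borel flow on $G:=\bigcup_nG_n$, and it remains to check the
entrance property. For $z\in G$ let $\ell(z)$ be the least $k$ with $z\in G_k$.
Then $\ell=\ell_n$ on $G_n$.

Let $\zeta$ be a solution from $z=(s,x)\notin G$ that meets $G$ at times
arbitrarily close to $s$. For large $n$ it meets $G_n$ at a first time
$\tau_n>s$, and $\tau_n\downarrow s$. Put
\[
  z_n:=\big(\tau_n,\zeta(\tau_n)\big),\qquad\pi_n:=\zeta\bowtie\X_{z_n}.
\]
Fix $k$, and let $Q:=\{j\le k\colon q_j>s\}$. Consider only $n\ge k$ so large
that $\tau_{n-1}<q_j$ for all $j\in Q$. We claim that the vectors
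\[
  \sigma_n:=\Big(\ell\big(q_j,\pi_n(q_j)\big)\Big)_{j\in Q}
\]
satisfy $\sigma_n\le\sigma_{n-1}$ lexicographically. If $\tau_n=\tau_{n-1}$,
then $\pi_n=\pi_{n-1}$. Otherwise $z_n\in G_n\setminus G_{n-1}$, and
$\theta_{\tau_n}\pi_{n-1}$ is an $n$-admissible solution from $z_n$. By
\eqref{E:OPT}, its score is not less than that of $\X_{z_n}$. The first $k$
entries of these two scores are those of $\sigma_{n-1}$ and $\sigma_n$,
respectively, with zeros in the places $j\notin Q$. The claim follows.

The lexicographic order on $\N^Q$ is a well-order, so $\sigma_n$ is eventually
constant. As $k$ was arbitrary, for every $j$ with $q_j>s$ there is a $k_j$ such
that
\[
  \big(q_j,\pi_n(q_j)\big)\in G_{k_j}\quad\text{and}\quad
  \theta_{q_j}\pi_n=\X_{(q_j,\pi_n(q_j))}\quad\text{for all large $n$.}
\]
By Lemma~\ref{L:BASIC}(1), a subsequence of $\pi_n$ converges uniformly to an
absolutely continuous path $\pi$ from $z$. Since $G_{k_j}$ is compact and $\X$
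is continuous on it, both relations hold for $\pi$. The $q_j$ accumulate at $s$
from the right, so the flow property extends them to all $t\in(s,T]$. In
particular, $\pi$ is a solution, and we can take $\pi_z:=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}(2)]
Apply Lemma~\ref{L:GLUE} to the flow on $G$ from Proposition~\ref{P:ENT} and the
flow on $G':=D$ from part (1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transport Equations}\label{S:TE}

Let $\bb\colon I\times\Omega\to\R^d$ be Borel and $F:=\{\bb\}$, so that flows
consist of solutions of \eqref{E:ODE}. By a solution of \eqref{E:CE} we mean a
narrowly continuous family of finite nonnegative measures $\varrho(t,\cdot)$ on
$\Omega$ with
\[
  \int_0^T\!\!\int_\Omega\frac{|\bb(t,x)|}{1+|x|}\,\varrho(t,dx)\,dt<\infty
\]
that satisfies the equation in the sense of distributions on $(0,T)\times\R^d$.
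The superposition principle \cite[Theorem~3.4]{AC} states that in this case there
is a finite measure $\eta$ on the solutions of \eqref{E:ODE} on $[0,T]$ whose
image under $\gamma\mapsto\gamma(t)$ is $\varrho(t,\cdot)$, for every $t$.

\begin{theorem}\label{T:CE}
Let $\varrho$ be a solution of \eqref{E:CE}. There is a Borel flow on a
$\sigma$-compact set $G$ such that, for every $s\in I$, we have $(s,x)\in G$ for
$\varrho(s,\cdot)$-a.e.\ $x$.
\end{theorem}

\begin{remark}
Suppose that $\Omega$ is bounded, $\bb$ is integrable, and its extension by zero
is divergence-free. Then $\varrho$ can be taken to be the Lebesgue measure on
$\Omega$, and the flow starts from almost every $x$ at every time. We do not
claim that the flow transports the given $\varrho$. This is impossible in
general; see \cite{Pap}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:CE}]
Apply Theorem~\ref{T:AE}(2) to the measure $\eta$.
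\end{proof}

The next result adds the semigroup property to the criterion of Gusev \cite{G}.
The function $u$ in it is the flow solution of \cite[Definition~4.4]{KMW}, built
from our flow.

\begin{theorem}\label{T:TR}
Suppose that $\bb$ has linear growth, and let $\bar\varrho$ be a finite Borel
measure on $\Omega$. The following are equivalent.
\begin{enumerate}
\item Equation \eqref{E:CE} has a solution with initial data $\bar\varrho$.
\item We have $(0,x)\in D$ for $\bar\varrho$-a.e.\ $x$.
\item There is a flow $\X$ on $D$ that restricts to a Borel flow on a
$\sigma$-compact set containing $(0,x)$ for $\bar\varrho$-a.e.\ $x$.
\end{enumerate}
In this case $\varrho(t,\cdot):=\X(t,0,\cdot)\#\bar\varrho$ solves \eqref{E:CE},
and $\varrho(t,\cdot)=\X(t,s,\cdot)\#\varrho(s,\cdot)$ for all $s\le t$.
Moreover, for bounded Borel functions $a,f,\bar u$ let $U(\cdot,x)$ solve
\[
  \partial_tU+a\big(t,\X(t,0,x)\big)U=f\big(t,\X(t,0,x)\big),
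  \qquad U(0,x)=\bar u(x),
\]
and define $u$ by
$(\varrho u)(t,\cdot):=\X(t,0,\cdot)\#(U(t,\cdot)\bar\varrho)$. Then
\[
  \partial_t(\varrho u)+\nabla\cdot(\varrho u\bb)+a\varrho u=\varrho f,
  \qquad(\varrho u)(0,\cdot)=\bar\varrho\bar u
\]
in the sense of distributions.
\end{theorem}

\begin{remark}\label{R:FIL}
It matters here that the flow lines solve \eqref{E:ODE} itself. Let $\bb=1$ for
$x\le0$ and $\bb=-1$ for $x>0$. The Filippov flow leaves $\delta_0$ at rest, but
$\partial_x(\bb\delta_0)\ne0$. For a Filippov flow as in \cite{KMW}, the field
in \eqref{E:CE} must therefore be replaced by the velocity of the selected
curves. No such replacement occurs in Theorem~\ref{T:TR}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:TR}]
The superposition principle shows that (1) implies (2). Theorem~\ref{T:MAIN}(2)
with $\mu=\delta_0\otimes\bar\varrho$ shows that (2) implies (3).

Assume (3). The function $U$ is bounded and measurable, so $u$ is well defined
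as a Radon--Nikod\'ym derivative with respect to $\varrho(t,dx)\,dt$. Let
$\phi\in C^1_c([0,T)\times\R^d)$. For $\bar\varrho$-a.e.\ $x$ the function
$t\mapsto U(t,x)\phi(t,\X(t,0,x))$ is absolutely continuous, with derivative
\[
  U(t,x)\big(\partial_t\phi+\bb\cdot\nabla\phi-a\phi\big)\big(t,\X(t,0,x)\big)
  +(f\phi)\big(t,\X(t,0,x)\big).
\]
Integration with respect to $dt$ and $\bar\varrho$ gives the weak form of the
transport equation. The choice $a=f=0$ and $\bar u=1$ shows that $\varrho$
solves \eqref{E:CE}, which is (1). The formula for $\varrho(t,\cdot)$ in terms
of $\varrho(s,\cdot)$ follows from \eqref{E:SG}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
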